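# Finite K-theoretic invariants for real C\*-algebras over finite spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterise the finite $T_0$-spaces over which ideal-related KK-theory of real C\*-algebras has a universal coefficient theorem based on finitely many K-theory functors. They include all totally ordered spaces, although the filtrated version of united K-theory already fails for a single ideal.

## 1. Introduction

The universal coefficient theorem (UCT) of Rosenberg and Schochet [RS] has no direct analogue for real C\*-algebras, because $KO_*$-modules can have infinite projective dimension. Boersema [Boe] overcame this with Bousfield's united K-theory [Bou], which combines real, complex and self-conjugate K-theory. For $A$ in a bootstrap class he obtained an exact sequence
$$\operatorname{Ext}^1_{CRT}\big(K^{CRT}(\Sigma A),K^{CRT}(B)\big)\rightarrowtail KK_*(A,B)\twoheadrightarrow \operatorname{Hom}_{CRT}\big(K^{CRT}(A),K^{CRT}(B)\big).$$
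It is the K-theoretic ingredient in the classification of real Kirchberg algebras [BRS].

For algebras with ideals one needs the ideal-related theory $KK(X)$ over a finite $T_0$-space $X$. In the complex case, Bonkat [Bon] proved a UCT for one ideal, and Meyer and Nest [MN2] proved one for finite chains of ideals. Their invariant is filtrated K-theory. Bentmann and Köhler [BK] showed that it gives a UCT exactly over disjoint unions of accordion spaces; see also [Has]. Meyer and Nest repaired a four-point counterexample by adding one more functor, and left open whether such refinements exist in general [MN2, §6].

We know of no UCT for real C\*-algebras over any non-discrete space. In this article we decide for which $X$ one exists with finitely many functors. Let $\mathcal B(X)$ be the real bootstrap class (§2).

**Definition 1.1.** A *finite invariant* is a functor
$$FK_{\mathcal C}(A)=\bigoplus_{C\in\mathcal C}KK_*(X;C,A),$$
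where $\mathcal C$ is a finite set of compact objects of $\mathcal B(X)$. Its values are graded modules over the graded endomorphism ring $\Lambda$ of $\bigoplus\mathcal C$.

The space $X$ is of *Dynkin type* if the rational incidence algebra of its specialisation order is derived equivalent to the path algebra of a disjoint union of Dynkin quivers.

For example, $X$ is of Dynkin type if its Hasse diagram is any orientation of $A_n$, $D_n$, $E_6$, $E_7$ or $E_8$.

**Theorem 1.2.** *For real C\*-algebras over a finite $T_0$-space $X$, the following are equivalent.*

1. *$X$ is of Dynkin type.*
2. *Some finite invariant classifies the objects of $\mathcal B(X)$ up to $KK(X)$-equivalence.*
3. *For some finite invariant there are natural exact sequences*
$$\operatorname{Ext}^1_\Lambda\big(FK_{\mathcal C}(\Sigma A),FK_{\mathcal C}(B)\big)\rightarrowtail KK_*(X;A,B)\twoheadrightarrow\operatorname{Hom}_\Lambda\big(FK_{\mathcal C}(A),FK_{\mathcal C}(B)\big)$$
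*for all $A\in\mathcal B(X)$ and all separable $B$.*

The obvious candidate for the invariant is *filtrated united K-theory*: the united K-theory of all subquotients, with all natural transformations between them. It does not work, even over the spaces treated in [MN2] and [BK].

**Theorem 1.3.** *All isomorphisms of filtrated united K-theory between objects of $\mathcal B(X)$ lift to $KK(X)$ if and only if $X$ is discrete. For algebras with one distinguished ideal, a UCT holds for the thirteen functors listed in Corollary 5.7.*

The main work is the implication (1)⇒(3), and its difficulty lies at the prime 2. We equip $KO$-modules with flags in their complex K-homology and show that there are only finitely many building blocks for such objects (§4). These building blocks yield the new functors (§5). All classification statements here are up to $KK(X)$-equivalence; we do not address lifting to \*-isomorphisms.

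## 2. Real C\*-algebras over finite spaces

### 2.1. Ideal-related KK-theory

A real C\*-algebra over $X$ is a real C\*-algebra $A$ with closed ideals $A(V)$, for $V\subseteq X$ open, such that $V\mapsto A(V)$ preserves finite unions and intersections. Let $\langle x\rangle$ be the smallest open set containing $x$. We order $X$ by inclusion of these sets. Let $i_x\mathbb R$ denote $\mathbb R$ placed at $x$.

We define $KK(X)$ on separable algebras as in [MN1, §3], using real Kasparov cycles. We need three formal properties, whose proofs are the same over $\mathbb R$ as over $\mathbb C$ (compare [BR]).

- $KK(X)$ is triangulated by mapping cone triangles and has countable coproducts.
- It is the universal split-exact, C\*-stable, homotopy invariant functor.
- $KK_*(X;i_x\mathbb R,B)=KO_*(B(\langle x\rangle))$.

The class $\mathcal B(X)$ is the localising subcategory generated by the objects $i_x\mathbb R$.

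### 2.2. Diagrams of KO-modules

Let $\mathcal T(X)$ be the homotopy category of the stable ∞-category $\operatorname{Fun}(X,\mathrm{Mod}_{KO})$. We write $[K,K']$ for its morphism groups. For a $KO$-module $L$, let $P_x\otimes L$ be the diagram equal to $L$ at the points $y\ge x$ and zero elsewhere. Thus $[P_x\otimes L,K]=[L,K_x]$. A diagram is compact if and only if its values are.

Real K-theory is a functor to $KO$-modules [LNS, §2]. Applying it to the ideals $A(\langle x\rangle)$ gives a diagram $\mathbf K(A)$.

**Proposition 2.1.** *The functor $\mathbf K$ descends to an exact functor $KK(X)\to\mathcal T(X)$, and $KK_*(X;A,B)\cong[\mathbf KA,\mathbf KB]_*$ for $A\in\mathcal B(X)$. Every compact diagram comes from $\mathcal B(X)$.*

*Proof.* The universal property gives the descent. K-theory preserves mapping cone triangles and countable coproducts. We have $\mathbf K(i_x\mathbb R)=P_x\otimes KO$, so the isomorphism holds for $A=i_x\mathbb R$ and hence on $\mathcal B(X)$. The compact diagrams form the thick subcategory generated by the $P_x\otimes KO$. ∎

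From now on we work in $\mathcal T(X)$.

### 2.3. United K-theory

Write $O=KO$, $U=KU$, and let $T$ be the cone of $\eta^2:\Sigma^2O\to O$. This is the self-conjugate K-theory spectrum. Put
$$HL=\pi_*(U\otimes_O L).$$
This is a graded module over $R=\mathbb Z[\beta^{\pm1}]\langle\psi\rangle$, where $\beta$ is the Bott element, $\psi$ is conjugation, $\psi^2=1$ and $\psi\beta=-\beta\psi$. We call $L$ a *lattice* if $HL$ is a free abelian group. The following facts are in [Bou, §§1–3]; see also [Boe].

**(K1)** There is an exact triangle $\Sigma O\xrightarrow{\eta}O\xrightarrow{c}U$, with $\eta^2\neq0$ and $\eta^3=0$. There is $r:U\to O$ with $rc=2$ and $cr=1+\psi$. Also $\Sigma^4T\simeq T$.

**(K2)** The functor $U\otimes-$ is both left and right adjoint to the forgetful functor from $U$-modules. If $W$ is a free $U$-module, then $HW$ is $R$-free and $[W,L]=\operatorname{Hom}_R(HW,HL)$.

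**(K3)** Every lattice is a direct sum of suspensions of $O$, $T$ and $U$.

Statement (K3) is Bousfield's theorem that an acyclic CRT-module with free complex part is free [Bou, Theorem 3.2], applied to the united homotopy of $L$.

By (K1), $H$ detects equivalences, and $\eta$ acts as zero on $U$-modules. If $x:U\otimes L\to U\otimes L'$ is $U$-linear, then
$$H(rxc)=\pi_*x+\psi(\pi_*x)\psi. \tag{2.1}$$
If $f$ is a map of lattices with $Hf=0$, then $cf=0$, so $f$ is a multiple of $\eta$. Hence
$$\text{an endomorphism $f$ of a lattice with $Hf=0$ satisfies $f^3=0$.} \tag{2.2}$$

## 3. The UCT criterion

For a set $\mathcal C$ of compact diagrams, let $\operatorname{Add}\mathcal C$ consist of the retracts of direct sums of suspensions of its members.

**Definition 3.1.** The set $\mathcal C$ is *resolving* if every diagram $Z$ lies in an exact triangle $C_1\to C_0\to Z$ with $C_i\in\operatorname{Add}\mathcal C$ and $FK_{\mathcal C}(C_0)\to FK_{\mathcal C}(Z)$ surjective.

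The next statement is the criterion of Meyer and Nest [MN2, §4].

**Proposition 3.2.** *A finite resolving set satisfies Theorem 1.2(3). Moreover, (3) implies (2), and every isomorphism of invariants then lifts.*

*Proof.* The triangle gives a projective resolution of $FK_{\mathcal C}(Z)$ of length one. Also $[C_i,Z']=\operatorname{Hom}_\Lambda(FK_{\mathcal C}C_i,FK_{\mathcal C}Z')$. The long exact sequence of the triangle is therefore the UCT. By naturality, the Ext term is an ideal of square zero. So every lift of an isomorphism is invertible. ∎

**Lemma 3.3.** *If $\mathcal C$ is resolving for $X$ and $Y\subseteq X$, then $\mathcal C|_Y$ is resolving for $Y$.*

*Proof.* Given $Z$ over $Y$, resolve its right Kan extension $Z'$ and restrict the triangle to $Y$. We have $Z'|_Y=Z$. Every map $\Sigma^dC|_Y\to Z$ is the restriction of a map $\Sigma^dC\to Z'$, and so it lifts. ∎

We also use reflection functors. Let $Q$ be an oriented tree with a sink $v$. Replacing $K_v$ by the fibre of $\bigoplus_{w\to v}K_w\to K_v$ is an equivalence onto the diagrams over the reflected tree. This holds with values in any stable ∞-category and commutes with exact functors [GŠ], [DJW]. In particular, $\mathcal T(Q)$ does not depend on the orientation.

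## 4. Flagged lattices

Fix $m\ge1$.

**Definition 4.1.** A *flagged lattice* is a lattice $L$ with graded $R$-submodules
$$0=M_0\subseteq M_1\subseteq\dots\subseteq M_m=HL$$
whose quotients $\operatorname{gr}_k=M_k/M_{k-1}$ are free abelian groups. Morphisms are homotopy classes of $O$-linear maps that preserve the flags. We call $L$ *free* if every $\operatorname{gr}_k$ is $R$-free.

By (K2), a free flagged lattice has the form $\bigoplus_kW_k$, where $W_k$ is a free $U$-module whose flag jumps only at $k$. For any $L$, the module $U\otimes L$ with the flag $HU\otimes_{\pi_*U}M_k$ is free. Both $c$ and $r$ preserve these flags. So $2\cdot\mathrm{id}_L$ factors through a free flagged lattice.

### 4.1. The building blocks

For $d\in\mathbb Z/4$, let $V_dL\subseteq H_dL$ be the subgroup fixed by $\psi$. We identify degrees $d$ and $d+4$ by $\beta^2$. The subgroup $V_dL$ is a direct summand, and rationally $H_dL=V_dL\oplus\beta^{-1}V_{d+2}L$.

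A flag on $L$ is therefore determined by the flags of direct summands $M_k\cap V_dL$. A map $f$ preserves flags if and only if $Vf$ does, and $Hf=0$ if and only if $Vf=0$.

The nonzero groups $V_d$ of $O$, $T$ and $U$ are
$$V_0O,\qquad V_0T,\ V_3T,\qquad V_0U,\ V_2U,$$
and each is infinite cyclic. The *level* of a vector is the least $k$ for which it lies in $M_k$. We define the *standard* flagged lattices as follows.

- $O(k)$ is $O$, with $V_0$ of level $k$.
- $T(k,l)$ is $T$, with $V_0$ of level $k$ and $V_3$ of level $l$.
- $U(k,l)$ is $U$, with $V_0$ of level $k$ and $V_2$ of level $l$.
- $D(k,l)$, for $k<l$, is $O\oplus\Sigma^4O$. The diagonal in $V_0=\mathbb Z^2$ has level $k$, and all other vectors have level $l$.

**Proposition 4.2.** *Every flagged lattice is a retract of a direct sum of suspensions of standard ones.*

*Proof. Step 1: a supply of maps.* By (K3), write $L=\bigoplus_b b\otimes Y_b$. Here the $Y_b$ are free abelian groups, and $b$ runs through the eight suspensions of $O$, the four of $T$ and the two of $U$. Then
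$$V_dL=Y_{d,1}\oplus Y_{d,2}\oplus Y_{d,3}\oplus Y_{d,4},$$
where the four summands come, in this order, from
$$\Sigma^{d-3}T,\qquad \Sigma^dO\text{ and }\Sigma^{d+4}O,\qquad \Sigma^dT,\qquad \Sigma^dU.$$
Let $L'$ be another lattice, decomposed in the same way. The following homomorphisms $VL\to VL'$ are induced by maps $L\to L'$:

- (a) those given by homomorphisms $Y_b\to Y_b'$;
- (b) any homomorphism $Y_{d,i}\to Y'_{d,j}$ with $i<j$, extended by zero;
- (c) twice any homomorphism.

Case (a) is clear. For (b), use the maps $\Sigma^{-3}T\to O\to T\to U$ and their suspensions, together with $\Sigma^4T\simeq T$. These maps are the projection to the top cell, the inclusion of the bottom cell, and an extension of $c$. They and their composites are bijective on $V_0$, and vanish on the other $V_d$ for degree reasons.

For (c), let $h:V_dL\to V_dL'$ be given and choose a retraction $p:H_dL\to V_dL$. Realise $hp$ by a $U$-linear map $x$ that is zero on homotopy in degree $d+1$. By (2.1), $rxc$ induces $hp(1+\psi)$ on $H_d$. This gives $2h$ on $V_d$ and zero on the other groups $V_{d'}$.

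*Step 2: reduction modulo 2.* Use bars for reduction modulo 2. The space $\bar V_dL$ carries its flag and also the filtration by the subspaces $\bigoplus_{j\ge i}\bar Y_{d,j}$. Two finite filtrations of a vector space have a common adapted basis. Hence some unipotent automorphism, built from maps of type (b), carries the flag to a direct sum of flags on the four spaces $\bar Y_{d,i}$.

If $b$ is a suspension of $T$ or $U$, the space $\bar Y_b$ occurs twice. It therefore carries two flags, and we choose a basis adapted to both.

The space $\bar Y_{d,2}$ carries one flag and two complementary subspaces. This is a representation of a quiver of type $D_{m+2}$, where $D_3=A_3$. It is a direct sum of the finite-dimensional indecomposables listed by Gabriel's theorem, even if its dimension is infinite [RT]. A summand has central dimension one or two. In the second case the flag contains a line different from the two given lines, and over $\mathbb F_2$ this is the diagonal. So the summands are the reductions of suspensions of $O(k)$ and $D(k,l)$.

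We obtain a sum $L'$ of suspensions of standard flagged lattices. By (a) and (b), there are maps $\varphi:L'\to L$ and $\varphi':L\to L'$ that induce mutually inverse, flag-preserving isomorphisms on $\bar V$.

*Step 3: lifting.* The flags on the groups $V_d$ consist of direct summands. So the two reductions lift to flag-preserving homomorphisms of these groups. By (c), we may alter $\varphi$ and $\varphi'$ to induce those lifts. They are then morphisms of flagged lattices.

Put $n=1-\varphi\varphi'$. Then $Vn=2h$, where $h$ preserves flags. By (c) there is an endomorphism $g$ of the flagged lattice $L$ with $Vg=2h^2$. Now $H(n^2-2g)=0$, so $(n^2-2g)^3=0$ by (2.2). Thus $n^6$ is twice an endomorphism, and it factors through a free flagged lattice. Finally,
$$\mathrm{id}_L=\varphi\varphi'(1+n+\dots+n^5)+n^6 .$$
Free flagged lattices are sums of suspensions of the $U(k,k)$, so this proves the claim. ∎

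### 4.2. Stable morphisms

Call a morphism *negligible* if it factors through a free flagged lattice. A *stable isomorphism* is a morphism that is invertible modulo negligible ones. A morphism $f$ is *stably monic* if $g$ is negligible whenever $fg$ is.

A *conflation* is an exact triangle $L''\xrightarrow{i}L\xrightarrow{p}L'$ that induces short exact sequences on every $M_k$. The next lemma uses the usual arguments for Frobenius categories [Hap].

**Lemma 4.3.**

1. *Free flagged lattices are projective and injective for conflations.*
2. *If $f:L\to L'$ is stably monic, there is a morphism $L''\to L'$ such that $L\oplus L''\to L'$ is a stable isomorphism.*
3. *If $p$ is a stable isomorphism in a conflation $L''\to L\xrightarrow{p}L'$, then $L''$ is a retract of a free flagged lattice.*

*Proof.* (1) Projectivity follows from (K2). Morphisms $L\to W_k$ correspond to $\pi_*U$-linear maps $HL/M_{k-1}\to\pi_*W_k$. A conflation gives a split exact sequence of the modules $H/M_{k-1}$, which proves injectivity.

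(2) Choose $W\to L'$, with $W$ free, that is surjective on every $M_k$. Together with $f$ this gives a conflation $N\xrightarrow{i}L\oplus W\xrightarrow{p}L'$. Since $pi=0$ and $f$ is stably monic, $i$ is negligible. By injectivity, $i=ei$ for a negligible endomorphism $e$. Hence $1-e=sp$ for some map $s$. It preserves flags because $p$ is onto on every $M_k$.

So $f$ has a left inverse modulo negligible morphisms. Consequently some morphism $(f,a):L\to L'\oplus W'$, with $W'$ free, is a split monomorphism. Idempotents of flagged lattices split, and we take $L''$ to be a complement.

(3) By projectivity, negligible morphisms into $L'$ lift along $p$. So $p$ has a section, and $i$ has a retraction. As $pi=0$, the morphism $i$ is negligible. Hence $\mathrm{id}_{L''}$ is negligible. ∎

## 5. Positive results

Let $Q$ be a Dynkin quiver with even Coxeter number $2m$ in which every vertex is a source or a sink. Every Dynkin diagram other than $A_{2j}$ occurs in this way. We construct a finite resolving set for $Q$.

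### 5.1. Integral representations

Let $P_v$ be the standard projective $\mathbb ZQ$-modules. Let $\tau$ be the derived Coxeter functor, the composite of the reflections at all vertices. Put
$$\mathcal E_k=\{\tau^{k-m}P_v: v\in Q\}\quad(1\le k\le m),\qquad \mathcal E=\bigcup_k\mathcal E_k .$$
We write $\operatorname{Sum}\mathcal E$ for the class of direct sums of members of $\mathcal E$.

**Lemma 5.1.**

1. *The members of $\mathcal E$ are modules, finitely generated and free over $\mathbb Z$. The groups $\operatorname{Hom}$ and $\operatorname{Ext}^1$ between them are free. The functor $\tau^{-m}[-1]$ permutes the $P_v$.*
2. *$\operatorname{Hom}(\mathcal E_k,\mathcal E_l)=0$ for $k<l$, and $\operatorname{Ext}^1(\mathcal E_k,\mathcal E_l)=0$ for $k\ge l$.*
3. *For all $v$ and $k$ there is an exact sequence $0\to P_v\to G_k\to G_k'\to0$ in which $G_k$ and $G'_k$ are finite sums of members of $\mathcal E_k$.*

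*Proof.* Over a field, $\mathcal E$ is the list of all indecomposables. There, (2) and the last assertion of (1) are standard, and all dimensions are independent of the field [BGP], [Hap]. The functor $\tau$ commutes with base change. A perfect complex of abelian groups whose Betti numbers do not depend on the field has free cohomology. This gives (1) and (2) over $\mathbb Z$.

For (3) with $k=m$, take $G_k=P_v$. Otherwise $\tau^{m-k}P_v=E[-1]$ with $E\in\mathcal E$. Apply $\tau^{k-m}$ to the triangle $E[-1]\to P^1\to P^0$ coming from a projective resolution of $E$. ∎

**Lemma 5.2.** *Let $N$ be a $\mathbb ZQ$-module such that $\operatorname{Hom}(E,N)$ and $\operatorname{Ext}^1(E,N)$ are free for all $E\in\mathcal E$. Then $N\in\operatorname{Sum}\mathcal E$.*

*Proof.* The hypothesis says that all derived Hom groups from the objects $\tau^jP_v$ to $N$ are free. In this form it makes sense for every orientation and is preserved by reflections.

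At a sink $v$, the cokernel of $\mu:\bigoplus_{w\to v}N_w\to N_v$ is $\operatorname{Hom}(\tau^{-1}P_v,N[1])$, which is free. So $N$ is a sum of copies of the simple module $P_v$ and a module for which $\mu$ is onto. The reflection of the latter is again a module.

Continue until each vertex has been reflected $m$ times. The remaining module is a summand of $\tau^mN$. By Lemma 5.1(1), that complex is concentrated in cohomological degree one. So the remaining module is zero. Transported back, the summands we split off are modules of the form $\tau^jP_v[i]$, that is, members of $\mathcal E$. ∎

### 5.2. Lattice diagrams

Mapping spectra over $Q$ are given by the fibre sequence
$$\operatorname{Map}(K,K')\to\prod_v\operatorname{Map}(K_v,K'_v)\to\prod_{w\to v}\operatorname{Map}(K_w,K'_v).$$
It follows that, for a diagram of free $U$-modules, every $\pi_*U$-linear map out of its homotopy representation is realised by a $U$-linear map of diagrams. Such a diagram is thus determined by its homotopy representation.

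For a $\mathbb Z$-free representation $E$ and a free $U$-module $W$, we write $E\otimes W$ for the diagram with homotopy $E\otimes\pi_*W$. For $E\in\mathcal E$, the fibre sequence and (K2) give
$$0\to\operatorname{Ext}^1(E,H_{d+1}K)\to[\Sigma^dE\otimes U,K]\to\operatorname{Hom}(E,H_dK)\to0. \tag{5.1}$$

Call $K$ a *lattice diagram* if $H_dK\in\operatorname{Sum}\mathcal E$ for all $d$. Call it *induced* if it is a sum of suspensions of diagrams $E\otimes U$ with $E\in\mathcal E$.

For a lattice diagram, let $M_kK\subseteq HK$ be the sum of the summands from $\mathcal E_1,\dots,\mathcal E_k$. By Lemma 5.1(2), these submodules are preserved by all $\mathbb ZQ$-linear maps, in particular by $R$. Evaluation at a vertex therefore gives a functor $\Phi_v$ to flagged lattices, with underlying module $K_v$. It sends induced diagrams to free flagged lattices. If $K$ is a lattice diagram, then $U\otimes K$ is induced.

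**Lemma 5.3.** *Let $K$ be a lattice diagram such that every $\Phi_vK$ is a retract of a free flagged lattice. Then $c:K\to U\otimes K$ is a split monomorphism.*

*Proof.* Let $N=H_dK$, with graded pieces $N^k$. The filtration of $N$ splits over $\mathbb ZQ$. So $\operatorname{End}_{\mathbb ZQ}(N)$ has a finite $\psi$-invariant filtration with quotients $\operatorname{Hom}_{\mathbb ZQ}(N^l,N^k)$ for $k\le l$. By Lemma 5.1(2), there are exact sequences
$$0\to\operatorname{Hom}_{\mathbb ZQ}(N^l,N^k)\to\bigoplus_v\operatorname{Hom}_{\mathbb Z}(N^l_v,N^k_v)\to\bigoplus_{w\to v}\operatorname{Hom}_{\mathbb Z}(N^l_w,N^k_v)\to0 .$$
Each $N^l_v$ is projective over the group ring of $\langle\psi\rangle=\mathbb Z/2$. So the last two terms have vanishing Tate cohomology, and the same follows for $\operatorname{End}_{\mathbb ZQ}(N)$.

Hence $\mathrm{id}_N=x+\psi x\psi$ for some $x\in\operatorname{End}_{\mathbb ZQ}(N)$, as in Higman's criterion. Choose $x$ for $d=0,1$ and realise it by a $U$-linear endomorphism of $U\otimes K$. By (2.1), $rxc$ is an equivalence. ∎

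### 5.3. The representing objects

Let $L$ be a flagged lattice and $v$ a vertex. Choose free $U$-modules $W_k$ and maps $W_k\to L$ such that $HW_k$ maps into $M_k$ and onto $\operatorname{gr}_k$. Using Lemma 5.1(3), define $C(L,v)$ as the homotopy pushout of
$$P_v\otimes L\longleftarrow\bigoplus_kP_v\otimes W_k\longrightarrow\bigoplus_kG_k\otimes W_k .$$
There is an exact triangle
$$P_v\otimes L\to C(L,v)\to\bigoplus_kG_k'\otimes W_k. \tag{5.2}$$
If $L$ is standard, we take the $W_k$ of finite rank, so that $C(L,v)$ is compact. If $L=\bigoplus W_k$ is free, we take the inclusions, so that $C(L,v)$ is induced. The construction is compatible with suspensions and direct sums.

**Lemma 5.4.**

1. *$C(L,v)$ is a lattice diagram. For every $w$, the map $P_v(w)\otimes L\to\Phi_wC(L,v)$ is a stable isomorphism.*
2. *If $K$ is a lattice diagram, every morphism $L\to\Phi_vK$ extends to a map $C(L,v)\to K$. Two extensions differ by a map that factors through an induced diagram.*

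*Proof.* (1) The module $HC(L,v)$ is the pushout of the corresponding modules. Let $N_k$ be its submodule generated by $P_v\otimes M_k$ and the $G_l\otimes HW_l$ with $l\le k$. There are exact sequences
$$0\to P_v\otimes M_k\to N_k\to\bigoplus_{l\le k}G_l'\otimes HW_l\to0. \tag{5.3}$$
The quotient $N_k/N_{k-1}$ is the pushout of
$$P_v\otimes\operatorname{gr}_k\leftarrow P_v\otimes HW_k\to G_k\otimes HW_k.$$
Split $HW_k\cong\operatorname{gr}_k\oplus S_k$ as abelian groups. Then
$$N_k/N_{k-1}\cong(G_k\otimes\operatorname{gr}_k)\oplus(G_k'\otimes S_k)\in\operatorname{Sum}\mathcal E_k .$$
By Lemma 5.1(2), the filtration $(N_k)$ splits over $\mathbb ZQ$ and is the canonical flag. By (5.3), evaluating (5.2) at $w$ gives a conflation with free third term. It splits by Lemma 4.3(1).

(2) By (K2), the composite $P_v\otimes W_k\to P_v\otimes L\to K$ corresponds to a $U$-linear map $P_v\otimes W_k\to U\otimes K$. On homotopy its image lies in $M_kK$. Since $\operatorname{Ext}^1(G_k',M_kK)=0$, this map of homotopy modules extends to $G_k\otimes\pi_*W_k$.

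Realise the extension by a $U$-linear map. Its restriction is the given map, because $U$-linear maps out of $P_v\otimes W_k$ are determined on homotopy. The pushout now gives the required extension. The last assertion follows from (5.2). ∎

We can now define the invariant. Put
$$\mathcal C=\{E\otimes U:E\in\mathcal E\}\ \cup\ \{C(L,v):L\text{ standard},\ v\in Q\}.$$

**Lemma 5.5.** *Every $C(L,v)$ belongs to $\operatorname{Add}\mathcal C$.*

*Proof.* By Proposition 4.2, $L$ is a retract of a sum $L'$ of suspensions of standard flagged lattices. We may take $C(L',v)\in\operatorname{Add}\mathcal C$. Extend the inclusion and the retraction by Lemma 5.4(2). The composite $C(L,v)\to C(L',v)\to C(L,v)$ differs from the identity by a map that factors through an induced diagram. ∎

### 5.4. Resolutions of length one

**Theorem 5.6.** *The finite set $\mathcal C$ is resolving.*

*Proof.* Let $Z$ be any diagram. Choose a sum $C$ of suspensions of members of $\mathcal C$ and a map $C\to Z$ that is surjective on $FK_{\mathcal C}$. Let $\iota:K\to C$ be its fibre. Then $\iota$ is injective on $[C',-]$ for every $C'\in\operatorname{Add}\mathcal C$. We must show that $K\in\operatorname{Add}\mathcal C$.

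*Step 1: $K$ is a lattice diagram.* The groups $[\Sigma^dE\otimes U,C]$ are free by (5.1) and Lemma 5.1(1). Their subgroups $[\Sigma^dE\otimes U,K]$ are then free as well. Taking $E=P_v$ shows that $HK$ is $\mathbb Z$-free, so the groups $\operatorname{Hom}(E,H_dK)$ are free. By (5.1), so are the groups $\operatorname{Ext}^1(E,H_dK)$. Now apply Lemma 5.2.

*Step 2: every $\Phi_v\iota$ is stably monic.* Suppose that $f:L\to\Phi_vK$ is such that $(\Phi_v\iota)f$ factors through a free flagged lattice $W$. Extend $f$ to $g:C(L,v)\to K$.

By Lemma 5.4(2), the two factors extend to maps $C(L,v)\to C(W,v)\to C$. Their composite differs from $\iota g$ by a map through an induced diagram. Since $C(W,v)$ is induced too, we get $\iota g\eta=0$.

Lemma 5.5 and the injectivity of $\iota$ give $g\eta=0$. By (K1), $g$ factors through the induced diagram $U\otimes C(L,v)$. Therefore $f$ is negligible.

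*Step 3: an approximation of $K$.* For a sink $v$, consider
$$\mu_v(K):\bigoplus_{w\to v}\Phi_wK\to\Phi_vK .$$
By Lemma 5.4(1), $\mu_v(C)$ is the inclusion of a direct summand modulo negligible morphisms. By Step 2 and naturality, $\mu_v(K)$ is stably monic. Lemma 4.3(2) gives a complement $L_v\to\Phi_vK$. For a source $w$, put $L_w=\Phi_wK$.

Extend all these morphisms by Lemma 5.4(2), and add $r:U\otimes K\to K$. This gives
$$\pi:K'=(U\otimes K)\oplus\bigoplus_uC(L_u,u)\longrightarrow K .$$
We have $K'\in\operatorname{Add}\mathcal C$ by Lemma 5.5. Every $\Phi_v\pi$ is a stable isomorphism by Lemma 5.4(1).

*Step 4: $\pi$ splits.* Let $K''$ be the fibre of $\pi$, with connecting map $\delta:K\to\Sigma K''$. The map $U\otimes r$ has a $U$-linear section, so $U\otimes\delta=0$. Thus $HK'\cong HK''\oplus HK$ over $\mathbb ZQ$.

By Lemma 5.2, $K''$ is a lattice diagram. Each sequence $\Phi_vK''\to\Phi_vK'\to\Phi_vK$ is then a conflation. Lemmas 4.3(3) and 5.3 show that $c:K''\to U\otimes K''$ is a split monomorphism. Since $(\Sigma c)\delta=(U\otimes\delta)c=0$, we conclude that $\delta=0$. So $K$ is a retract of $K'$. ∎

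### 5.5. One ideal

Let $\varepsilon:O\to T$ be the inclusion of the bottom cell. Let $\gamma:\Sigma^3U\to T$ be a map whose image in $HT$ is the odd part. Let $r':U\simeq\Sigma^4U\to\Sigma^4O$ be the fourfold suspension of $r$.

**Corollary 5.7.** *For real C\*-algebras $A$ with one distinguished ideal $I$, the following thirteen graded functors satisfy the UCT:*

- *the three parts of $K^{CRT}(I)$ and the three parts of $K^{CRT}(A)$;*
- *the complex K-theory $K_*(\mathbb C\otimes A/I)$;*
- *the homotopy groups of the fibre of $\operatorname{Map}(L,\mathbf KA)\to\operatorname{Map}(W,\mathbf K(A/I))$, where $W\to L$ is one of*
$$U\xrightarrow{r}O,\quad U\xrightarrow{(r,r')}O\oplus\Sigma^4O,\quad U\xrightarrow{1+\psi}U,\quad U\xrightarrow{\varepsilon r}T,\quad \Sigma^3U\xrightarrow{\gamma}T,\quad U\oplus\Sigma^3U\xrightarrow{(\varepsilon r,\gamma)}T.$$

*Here $\mathbf KA$ and $\mathbf K(A/I)$ denote the real K-theory spectra.*

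*Proof.* Take $Q=(1\to2\leftarrow3)$, so that $m=2$. For every vertex we may take $G_1=(\mathbb Z=\mathbb Z=\mathbb Z)$ and $G_2=P_v$. Restrict to $\{1,2\}$ by Lemma 3.3.

The diagram $C(L,1)$ becomes $(L=L)$, while $C(L,2)$ and $C(L,3)$ become $(W_1\to L)$. The induced diagrams add $(U\to0)$. The six maps displayed come from $O(1)$, $D(1,2)$, $U(1,2)$, $T(1,2)$, $T(2,1)$ and $T(1,1)$. The other standard flagged lattices give $(0\to L)$, $(U=U)$, or a suspension of a map already listed. ∎

## 6. Counterexamples

### 6.1. Filtrated united K-theory

*Proof of Theorem 1.3.* The discrete case is Boersema's theorem, and the last assertion is Corollary 5.7. It remains to find a non-liftable isomorphism when $X$ is not discrete.

First let $X$ consist of two comparable points. A diagram $K_1\to K_2$ gives an exact triangle with third term $K_3$. Up to suspension, the invariant consists of the groups $[L,K_i]_*$ with $L\in\{O,T,U\}$. They are corepresented by $(L=L)$, $(0\to L)$ and $\Sigma^{-1}(L\to0)$.

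By the Yoneda lemma, all natural transformations are generated by the maps between these modules $L$ and the three maps in the triangle. So every morphism of exact triangles in the homotopy category of $O$-modules induces a morphism of invariants.

Let $K=(\Sigma O\xrightarrow{\eta}O)$, so that $K_3=U$. This is the diagram of the algebra
$$\{f\in C([0,1],\mathbb C):f(0)\in\mathbb R\}$$
with the ideal of functions vanishing at $1$. Since $\eta^3=0$ and $c\eta^2=0$, the triple $\theta=(0,\eta^2,0)$ is a morphism from the triangle of $K$ to that of $\Sigma^{-2}K$.

Suppose that $f:K\to\Sigma^{-2}K$ induces the same map on invariants. Then $f_1=0$, $f_2=\eta^2$ and $f_3=0$. The triangle $(K_1=K_1)\to K\to(0\to U)$ shows that $f$ comes from a map $y:U\to\Sigma^{-2}O$, with $f_2=yc$ and $f_3=cy$.

Since $cy=0$, the map $y$ factors through $\eta:\Sigma^{-1}O\to\Sigma^{-2}O$. But $[U,\Sigma^{-1}O]=\pi_1U=0$. Hence $y=0$ and $\eta^2=0$, a contradiction. So the automorphism $\left(\begin{smallmatrix}1&0\\ \theta&1\end{smallmatrix}\right)$ of the invariant of $K\oplus\Sigma^{-2}K$ does not lift.

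Any non-discrete $X$ contains a locally closed subspace $Y$ of two comparable points. We transfer the example as in [BK, §4]. Natural transformations over $X$ restrict to natural transformations on algebras extended from $Y$. So our automorphism gives one for the extended algebra. A lift over $X$ would restrict to a lift over $Y$. ∎

### 6.2. Arbitrary finite invariants

Call $X$ *obstructed* if it has a subposet $Y$ with $\operatorname{Fun}(Y,\mathrm{Sp})\simeq\operatorname{Fun}(Y',\mathrm{Sp})$, where $Y'$ is a finite poset with infinitely many indecomposable finite-dimensional rational representations.

**Proposition 6.1.** *If $X$ is obstructed, then for every finite invariant there are two non-isomorphic compact objects of $\mathcal T(X)$ with isomorphic invariants.*

*Proof.* Call a map a *ghost* if $FK_{\mathcal C}$ kills it. We first find two ghosts with nonzero composite.

Let $\rho:\mathcal T(X)\to\mathcal T(Y)\simeq\mathcal T(Y')$ be given by restriction. By Bott periodicity and Krull–Schmidt, some indecomposable rational representation $N$ of $Y'$ is not a summand of any $\pi_d(\rho C)\otimes\mathbb Q$ with $C\in\mathcal C$.

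Clear denominators in a projective presentation of $N$, realise it, and take the cone. After a Kan extension, this gives a compact $M\in\mathcal T(X)$ with $\pi_0(\rho M)\otimes\mathbb Q\cong N$. By the choice of $N$, no nonzero multiple of $\mathrm{id}_M$ factors through a finite sum of suspensions of members of $\mathcal C$.

Choose such a finite sum mapping to $M$, surjectively on $FK_{\mathcal C}$, and let $\delta:M\to M'$ be the map to the cone. Then $\delta$ is a ghost of infinite order in the finitely generated group $[M,M']$.

Choose a prime $p$ such that $\delta$ is not divisible by $p$ and $FK_{\mathcal C}(M)$ has no $p$-torsion. Let $A$ be the cone of $p\cdot\mathrm{id}_M$. The connecting map $A\to\Sigma M$ is a ghost, and its composite with $\Sigma\delta$ is nonzero.

The rest is the argument of [MN2, Theorem 4.10]. Choose triangles $A'\to C_0\to A$ and $A''\to C_1\to A'$, with compact $C_i\in\operatorname{Add}\mathcal C$, whose second maps are surjective on $FK_{\mathcal C}$. Let $Z$ be the cone of $C_1\to C_0$. The octahedral axiom gives an exact sequence
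$$0\to FK_{\mathcal C}(\Sigma A'')\to FK_{\mathcal C}(Z)\to FK_{\mathcal C}(A)\to0 .$$
It splits, because $FK_{\mathcal C}(A)$ is the cokernel of $FK_{\mathcal C}(C_1)\to FK_{\mathcal C}(C_0)$. So $Z$ and $A\oplus\Sigma A''$ have isomorphic invariants. Every composite of two ghosts out of $Z$ vanishes, whereas this fails for $A$. Hence the two objects are not isomorphic. ∎

## 7. The complete description

It remains to pass from posets to quivers. We use one-point extensions, as in classical tilting theory [Hap], but with coefficients in the sphere spectrum $\mathbb S$. In this section $P_x$ stands for $P_x\otimes\mathbb S$.

**Proposition 7.1.** *If $X$ is not obstructed, then $\operatorname{Fun}(X,\mathrm{Sp})\simeq\operatorname{Fun}(Q,\mathrm{Sp})$ for a disjoint union $Q$ of Dynkin quivers.*

*Proof.* We may assume that $X$ is connected. We show by induction that $Q$ can be taken connected and that the order complex $|X|$ is contractible. The one-point case is clear, and subposets of $X$ are not obstructed.

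Choose a minimal point $x$. Put $X'=X\setminus\{x\}$ and $Y=\{y:y>x\}$. Then $|X|$ is obtained from $|X'|$ by attaching a cone on $|Y|$. All components of $|X'|$ and $|Y|$ are contractible. So $|X|$ has the homotopy type of a graph whose edges are the components of $Y$.

If this graph had a cycle, $X$ would carry infinitely many rational local systems of rank one, and would be obstructed. Thus $|X|$ is contractible, and each component $X_i$ of $X'$ contains exactly one component $Y_i$ of $Y$.

Let $M_i$ be the diagram over $X_i$ that is constantly $\mathbb S$ on $Y_i$ and zero elsewhere. It is compact, and $\operatorname{Map}(M_i,M_i)=\mathbb S$ because $|Y_i|$ is contractible. By induction we may regard $M_i$ as a diagram over a Dynkin quiver $Q_i$.

For every field $k$, the complex $k\otimes M_i$ has derived endomorphism algebra $k$. It is therefore a shift of an indecomposable representation. After reflections and a suspension, we may assume that $\mathbb Q\otimes M_i$ is the simple representation at a sink $v_i$ [BGP].

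The Euler characteristics at the vertices do not depend on $k$. So $k\otimes M_i$ is a shift of that simple representation for every $k$. As its values are finite spectra, $M_i$ vanishes away from $v_i$ and is $\mathbb S$ at $v_i$. That is, $M_i\simeq P_{v_i}$.

Regard diagrams over $X_i$ as diagrams over $X$ by extension by zero. For such a diagram $K$ we have
$$\operatorname{Map}(P_x,K)=0,\qquad \operatorname{Map}(K,P_x)\simeq\operatorname{Map}(K,P_{v_i}).$$
Let $Q$ be the tree obtained from the $Q_i$ by adding a vertex $x$ and arrows $x\to v_i$. The objects $P_w$ for $w\in Q_i$, together with $P_x$ and the maps $P_{v_i}\to P_x$, define a functor $Q^{\mathrm{op}}\to\operatorname{Fun}(X,\mathrm{Sp})$. There are no coherence conditions, since $Q$ is a free category.

Extend this functor by colimits to $\operatorname{Fun}(Q,\mathrm{Sp})$. By the displayed formulas, the extension is fully faithful on the standard compact generators. It sends them to compact generators, so it is an equivalence. Finally, $Q$ is Dynkin by Gabriel's theorem, since $X$ is not obstructed. ∎

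*Proof of Theorem 1.2.* (1)⇒(3). If $X$ is of Dynkin type, then $D^b(\mathbb QX)$ has finitely many indecomposables up to shift. For every subposet $Y$, Kan extension embeds $D^b(\mathbb QY)$ fully faithfully into it. So $X$ is not obstructed.

Tensoring the equivalence of Proposition 7.1 with $\mathrm{Mod}_{KO}$ gives $\mathcal T(X)\simeq\mathcal T(Q)$. By reflections, we may assume that every vertex of $Q$ is a source or a sink. Theorem 5.6 gives a finite resolving set for each component not of type $A_{2j}$. For $A_{2j}$, apply Lemma 3.3 to its inclusion in $A_{2j+1}$. Now (3) follows from Propositions 2.1 and 3.2.

(3)⇒(2) is part of Proposition 3.2.

(2)⇒(1). By Propositions 2.1 and 6.1, $X$ is not obstructed. Tensoring the equivalence of Proposition 7.1 with $\mathbb Q$ and passing to compact objects gives $D^b(\mathbb QX)\simeq D^b(\mathbb QQ)$. ∎
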